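\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tr}{{\mathsf t}}
\newcommand{\lequ}{\leqslant}
\newcommand{\gequ}{\geqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Quantum Giambelli Formulas for Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Background}
Let $X$ be a nonsingular projective complex toric variety of dimension $n$,
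with torus $T$ and fan $\Delta$ in $N\otimes\R$, where $N\simeq\Z^n$.
Let $\rho_1,\ldots,\rho_m$ be the ray generators and $D_1,\ldots,D_m$ the toric
divisors. The class of the toric subvariety $X(\sigma)$ attached to a cone
$\sigma$ is the cup product of the toric divisors which contain it.
The same product, taken in the small quantum cohomology ring $QH^*(X)$,
usually has additional terms. A \emph{quantum Giambelli formula} says which
expression in the divisors and the quantum parameters does give the class.
One needs such a formula in order to extract Gromov-Witten invariants from a
presentation of $QH^*(X)$, such as the one proposed by Batyrev \cite{bat} and
proved for Fano $X$ by Givental \cite{giv}.

Kresch \cite[Theorem 1.6]{kresch} found a quantum Giambelli formula under three
hypotheses: $X$ is Fano, its toric subvarieties are Fano, and its nonsingular
toric blow-downs are Fano. His formula has nonnegative coefficients. He left
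open the form that a general formula should take, even for Fano varieties.

Presentations of $QH^*(X)$ are now known without the Fano hypothesis
\cite{gw}, \cite{irbig}, \cite{smith}. It is also known that the quantum product
can be computed recursively from Givental's hypergeometric series, by a
Birkhoff factorization followed by the inversion of a mirror map
\cite{cg}, \cite{guest}, \cite{irgen}, \cite{givrec}.
Gholampour and Tseng \cite{gt} and Popa \cite{popa} express the two-point
invariants of toric varieties through this series and auxiliary coefficients
which are determined recursively. To our knowledge, the closed formula of
\cite{kresch} has not been extended beyond the class treated there.

Here we give a closed formula for every nonsingular projective toric variety.
We show that it collapses to a sum of square-free monomials when $X$ and its toric
subvarieties are Fano, with no condition on blow-downs. We also show that
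these are the only Fano toric varieties which have an equivariant formula with
nonnegative coefficients.

\subsection{Main results}
For $E\subset\{1,\ldots,m\}$ we write $D_E$ for the cup product and $D^{*E}$ for
the quantum product of the $D_i$ with $i\in E$. We write $x^E$ for the
corresponding monomial in variables $x_1,\ldots,x_m$, and $\langle E\rangle$
for the cone generated by the corresponding $\rho_i$.

\begin{defn}\label{defgamma}
A \emph{basis} is a set $B$ of $n$ indices whose ray generators are linearly
independent. They generate a sublattice of $N$, whose index we call $\vol(B)$.
Fix a vector $v\in N\otimes\R$ which is \emph{generic}, that is, which lies on no
hyperplane spanned by ray generators. The signs of the coordinates of $v$ in the
basis $B$ give a partition $B=B^+\sqcup B^-$. The \emph{displacement polynomial}
of a cohomology class $\alpha$ is
$$\Gamma(\alpha)=\sum_B c(\alpha,B)\,x^{B^+},\qquad
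c(\alpha,B)=\vol(B)\int_X\alpha\cup D_{B^-}.$$
\end{defn}

For a curve class $\beta$, put $\beta(i)=\int_\beta D_i$ and
$\deg\beta=\sum_i\beta(i)$. Let $\nu(\beta)$ be the set of $i$ with $\beta(i)<0$,
and let $\rk\beta$ be the rank of the set of $\rho_i$ with $\beta(i)\neq0$.
Givental's hypergeometric coefficient is
$$I_\beta=\prod_{i=1}^m
\frac{\prod_{l\lequ0}(D_i+lz)}{\prod_{l\lequ\beta(i)}(D_i+lz)},$$
computed with the cup product and expanded in descending powers of a variable $z$.
We use $[\,\cdot\,]_{\gequ0}$ and $[\,\cdot\,]_{\lequ-2}$ for the parts of such a
series in which the exponent of $z$ is in the indicated range.
For a polynomial $f$, the notation $f(D+\beta z)$ means that
$D_i+\beta(i)z$ is substituted for $x_i$, again with the cup product.
We extend $\Gamma$ linearly in $z$.

\begin{defn}\label{deftree}
A \emph{tree} is a finite rooted tree, with the children of each vertex ordered,
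whose vertices are labeled by effective curve classes. A vertex may have label $0$
only if it has at least two children. The \emph{class} of a tree is the sum of its
labels. If the root of $\tr$ has label $\gamma$, and its children carry the trees
$\tr_1,\ldots,\tr_p$, then the \emph{weight} of $\tr$ is
$$w(\tr)=\frac{(-1)^p}{p!\,z^p}\,I_\gamma\,
\prod_{j=1}^p\Gamma\bigl([z\,w(\tr_j)]_{\gequ0}\bigr)(D+\gamma z).$$
For effective $\beta\neq0$ we set
$$J_\beta=\sum_{\tr\text{ of class }\beta}[w(\tr)]_{\lequ-2},$$
a finite sum, and we set $J_0=1$.
\end{defn}

To two bases $B$, $B'$ and an effective class $\beta$ we attach the rational number
$$c_\beta(B,B')=\vol(B')\int_X J_\beta|_{z=1}\cup D_{B'^-}\cup
\prod_{i\in B^+}\bigl(D_i+\beta(i)\bigr).$$

\begin{thm}\label{main}
Let $X$ be a nonsingular projective toric variety, and let
$\alpha\in H^{2k}(X,\Q)$.
\begin{itemize}
\item[(i)] In $QH^*(X)$ we have
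\begin{equation}\label{general}
\alpha=\sum(-1)^r\,c(\alpha,B_0)\prod_{j=1}^r c_{\beta_j}(B_{j-1},B_j)\;
q^{\beta_1+\cdots+\beta_r}\,D^{*B_r^+}.
\end{equation}
The sum is over all $r\gequ0$, bases $B_0,\ldots,B_r$, and nonzero effective
classes $\beta_1,\ldots,\beta_r$ such that
$$|B_j^+|+\deg(\beta_1+\cdots+\beta_j)\lequ k\qquad(0\lequ j\lequ r),$$
with equality for $j=r$. Each power of $q$ occurs in finitely many terms.
\item[(ii)] If $X$ is Fano, then $J_\beta=I_\beta$ for all $\beta$, and the sum
is finite. Moreover, the terms with $r\gequ1$ may be restricted to those with
$$\deg\beta_1+|\nu(\beta_1)|\lequ\rk\beta_1.$$
\end{itemize}
\end{thm}

The formula has a version in the equivariant ring $QH^*_T(X)$, which is Theorem
\ref{equivariant}. The same sums give the relations among the $D_i$
(Corollary \ref{presentation}). The second result determines when the formula
takes its simplest form.

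\begin{defn}
A set $E\subset\{1,\ldots,m\}$ \emph{covers} a cone $\sigma\in\Delta$ if
$|E|=\dim\sigma$ and $\sigma\subset\langle E\rangle$.
\end{defn}

\begin{thm}\label{positive}
For a nonsingular projective toric variety $X$, conditions {\rm(i)} and {\rm(ii)}
below are equivalent.
\begin{itemize}
\item[(i)] $X$ and all of its toric subvarieties are Fano.
\item[(ii)] For every cone $\sigma\in\Delta$ we have, in $QH^*_T(X)$,
\begin{equation}\label{covers}
[X(\sigma)]=\sum_{E\text{ covers }\sigma}D^{*E}.
\end{equation}
\end{itemize}
If $X$ is Fano, they are also equivalent to each of the following.
\begin{itemize}
\item[(iii)] Formula \eqref{covers} holds in $QH^*(X)$ for every $\sigma$.
\item[(iv)] In $QH^*_T(X)$, every class $[X(\sigma)]$ is a polynomial with
nonnegative coefficients in the $D_i$ and the $q^\beta$, with $\beta$ effective.
\end{itemize}
\end{thm}

On Kresch's class, \eqref{covers} agrees with his formula term by term
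(Remark \ref{compare}). The class in (i) is larger. For instance, it contains
$\bP(\cO\oplus\cO(1,\ldots,1))$ over any product of two or more projective spaces,
which is excluded from his class by \cite[Theorem 3.9]{kresch}.
Condition (iv) shows that on every other Fano toric variety, signs are
unavoidable in an equivariant formula. We do not know whether the same holds in
$QH^*(X)$, where the linear relations allow more ways of rewriting a polynomial.

Section \ref{preliminaries} collects the results that we quote, of which the main
one is the toric mirror theorem. Section \ref{displacement} is combinatorial and
studies $\Gamma$. The theorems are proved in Section \ref{giambelli}.

Several ingredients come from earlier work. If one puts $x_i=D_i$ in Definition
\ref{defgamma}, only the bases for which $B^+$ and $B^-$ are both cones survive,
and one obtains the fan displacement rule of Fulton and Sturmfels \cite{fs}.
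A displacement sum over all bases appears in the duality theorem of Borisov and
Han \cite{bh} for hypergeometric systems. For the point class on a surface, the
polynomial $\Gamma$ is suggested by Gross's counts of tropical disks \cite{gross}.
The sums over trees and over sequences are explicit solutions of the recursions
mentioned above, and sums over ordered decompositions of a curve class also occur
in Jinzenji's residue formulas \cite{jin}. These inversions are formal, and they
could be started from any polynomial representatives of the cohomology classes.
The point of starting from $\Gamma$ is that it is given directly by the fan and
has small degree in the direction of each curve class. This degree bound is what
yields Theorem \ref{main} (ii) and formula \eqref{covers}.

\section{Preliminaries}\label{preliminaries}

\subsection{Conventions}
We identify a cone of $\Delta$ with the set of indices of its generators, so that
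$[X(\sigma)]=D_\sigma$. A set of indices is called independent if its ray
generators are linearly independent. We also use the following notation:

$M=$ the lattice dual to $N$;

$C=$ the semigroup of effective curve classes;

$V[[C]]=$ the formal sums $\sum_{\beta\in C}q^\beta v_\beta$ with $v_\beta\in V$;

$A=\Q[x_1,\ldots,x_m]$;

$S=$ the subring of $A$ generated by the forms $\sum_i\varphi(\rho_i)x_i$, $\varphi\in M$;

$H=H^*_T(X,\Q)$, and $QH^*_T(X)=H[[C]]$ with the quantum product $*$;

$f(D)$, $f(D{*})=$ the values of $f\in A$ on the $D_i$, for $\cup$ and for $*$.

The map $f\mapsto f(D)$ identifies $H$ with the quotient of $A$ by the monomials
$x^E$, $E\notin\Delta$. So the monomials supported on cones form a $\Q$-basis of $H$.
This map identifies $S$ with $H^*_T(\mathrm{pt},\Q)$, and $\int_X$ is an
$S$-linear map $H\to S$.

From now on we read Definitions \ref{defgamma} and \ref{deftree} equivariantly.
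Thus $\Gamma$ is an $S$-linear map $H\to A$. The nonequivariant statements follow
by setting the elements of positive degree in $S$ equal to zero.
We give $x_i$, $D_i$ and $z$ degree $1$, and $q^\beta$ degree $\deg\beta$.
Then $\Gamma$ preserves degrees, and $I_\beta$ and $J_\beta$ are homogeneous of
degree $-\deg\beta$.

\subsection{Curve classes and Fano conditions}
The map $\beta\mapsto(\beta(1),\ldots,\beta(m))$ identifies $H_2(X,\Z)$ with the
group of relations $\sum\beta(i)\rho_i=0$. In particular, the substitution
$x\mapsto x+\beta z$ fixes $S$. Let $\supp\beta$ be the set of $i$ with
$\beta(i)\ne0$, and put
$$e(\beta)=\deg\beta+|\nu(\beta)|.$$
Directly from the definition,
\begin{equation}\label{leading}
I_\beta=\kappa_\beta\,D_{\nu(\beta)}\,z^{-e(\beta)}\bigl(1+O(z^{-1})\bigr),
\end{equation}
where $\kappa_\beta$ is a nonzero rational number with the sign of
$\prod_{i\in\nu(\beta)}(-1)^{\beta(i)+1}$.
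So $I_\beta=0$ unless $\nu(\beta)\in\Delta$.
If $X$ is Fano and $0\neq\beta\in C$, then $e(\beta)\gequ2$. Indeed
$\deg\beta\gequ1$, and if $\nu(\beta)$ is empty then
$\deg\beta\gequ|\supp\beta|\gequ2$.

A \emph{primitive set} is a minimal set $P$ of indices which is not a cone.
Its \emph{primitive relation} is
\begin{equation}\label{prel}
\sum_{i\in P}\rho_i=\sum_{j\in\nu}a_j\rho_j,
\end{equation}
where $\nu\in\Delta$ and the $a_j$ are positive integers. The sets $P$ and $\nu$
are disjoint \cite{battohoku}. The corresponding \emph{primitive class} has entries
$1$ on $P$, $-a_j$ on $\nu$, and $0$ elsewhere. We use three known facts.
\begin{itemize}
\item[(F1)] The primitive classes generate the cone of effective curves. Any class
$\beta$ with $\nu(\beta)\in\Delta$ is a nonnegative integer combination of
primitive classes \cite[Proposition 2.3 and Theorem 2.4]{kresch}.
\item[(F2)] Each extremal ray of this cone is generated by a primitive class which
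is the class of a toric curve. For such an \emph{extremal} primitive class,
$(P\smallsetminus\{p\})\cup\nu\in\Delta$ for every $p\in P$
(\cite{reid}; see also \cite[Theorems 1.5 and 2.2]{cas}).
\item[(F3)] $X$ and all of its toric subvarieties are Fano if and only if
$\sum a_j\lequ1$ in every primitive relation \cite[Theorem 3.1]{kresch}.
\end{itemize}

It is enough to test the condition in (F3) on extremal classes.

\begin{lemma}\label{extremal}
If $\sum a_j\lequ1$ for every extremal primitive class, then the same holds for
every primitive class.
\end{lemma}

\begin{proof}
Let $\sigma\in\Delta$. An extremal primitive class has an entry $1$ outside
$\sigma$, and its negative entries add up to at least $-1$. So the divisor
$\sum_{i\notin\sigma}D_i$ is nef. Given any primitive relation \eqref{prel},
take $\sigma=P\smallsetminus\{p\}$ with $p\in P$. The degree of this divisor on the
primitive class is $1-\sum a_j$, which is nonnegative by (F1).
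\end{proof}

\subsection{The mirror theorem}
Let $\tau\in H[[C]]$ have no constant term, and let $*_\tau$ be the big
equivariant quantum product at $\tau$. The fundamental solution $L(\tau)$ is
defined in terms of genus zero descendant invariants by
$$\int_X L(\tau)\alpha\cup\alpha'=\int_X\alpha\cup\alpha'+
\sum_{(\beta,p)\neq(0,0)}\frac{q^\beta}{p!}
\Bigl\langle\alpha,\tau,\ldots,\tau,\frac{\alpha'}{z-\psi}\Bigr\rangle_\beta,$$
with $p$ insertions of $\tau$. Define $\partial_i$ by
$\partial_iq^\beta=\beta(i)q^\beta$, and put
$$\widehat D_i=(D_i\cup{})+z\partial_i,\qquad
\nabla_i^\tau=\bigl((D_i+\partial_i\tau)*_\tau{}\bigr)+z\partial_i.$$
The following standard properties come from the string equation, the quantum
differential equation and the divisor equation; see \cite[\S2]{irshift} and
\cite[\S2]{givrec}. In the second, $\tau$ depends on a parameter $s$.
\begin{gather}
L(\tau)=\mathrm{id}+O(z^{-1}),\qquad L(\tau)1=1+\tau z^{-1}+O(z^{-2}),\label{L1}\\
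z\,\partial_sL(\tau)=L(\tau)\circ(\partial_s\tau*_\tau{}),\label{L2}\\
\widehat D_i\circ L(\tau)=L(\tau)\circ\nabla_i^\tau.\label{L3}
\end{gather}

\begin{thm}[{\cite{giv}, \cite{irgen}, \cite[\S4]{irshift}}]\label{mirror}
For every nonsingular projective toric variety there are $\tau\in H[[C]]$ with no
constant term and $\Upsilon\in H[z][[C]]$ with constant term $1$ such that
$$\sum_{\beta\in C}q^\beta I_\beta=L(\tau)\Upsilon.$$
\end{thm}

This is the form proved in \cite{irshift}, with the variables $y_i$ used there set
equal to $1$. The next lemma is also known (\cite{irgen}, \cite{cfk},
\cite[Theorem 1]{givrec}). We include a proof of the equivariant form that we need.

\begin{lemma}\label{flow}
Let $t=\sum_{\gamma\neq0}q^\gamma t_\gamma$ with $t_\gamma\in A[z]$. Then
$$\sum_{\beta\in C}q^\beta I_\beta\exp\bigl(t(D+\beta z)/z\bigr)=L(\tau)\Upsilon$$
for some $\tau$ and $\Upsilon$ of the kind described in Theorem \ref{mirror}.
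\end{lemma}

\begin{proof}
Take a second set of variables $Q^\gamma$, killed by the $\partial_i$, and let
$\widehat t=\sum Q^\gamma t_\gamma(\widehat D)$. Allow $\tau$ and $\Upsilon$ to
depend on $Q$. Modulo $z$, each $\nabla^\tau_i$ is a quantum multiplication.
So \eqref{L3} gives
$$\widehat t\,\bigl(L(\tau)\Upsilon\bigr)=L(\tau)\,(a*_\tau\Upsilon+zb).$$
Here $a$ is the value of $\sum Q^\gamma t_\gamma|_{z=0}$ on the classes
$D_i+\partial_i\tau$ for the product $*_\tau$, and $b$ is an expression in $\tau$
and $\Upsilon$ with no negative powers of $z$.

Since $t$ has no constant term, the coefficients of $Q^\gamma$ in $a$ and $b$
involve only coefficients of lower powers of $Q$ in $\tau$ and $\Upsilon$.
Hence the system $\partial_s\tau=a$, $\partial_s\Upsilon=b$ can be solved by
successive integration, starting at $s=0$ from the pair in Theorem \ref{mirror}.
The coefficient of each $q^\beta Q^\gamma$ in the solution is polynomial in $s$.
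By \eqref{L2}, the series $Y=L(\tau)\Upsilon$ satisfies
$z\partial_sY=\widehat t\,Y$, so $Y=\exp(s\widehat t/z)\sum q^\beta I_\beta$.
Now put $s=1$ and $Q=q$.
\end{proof}

\section{Displacement polynomials}\label{displacement}

\subsection{Changing the generic vector}
Each property of $\Gamma$ that we need becomes visible for a suitable choice of $v$.
We first show that the choice is free.

\begin{prop}\label{indep}
The map $\Gamma\colon H\to A$ does not depend on $v$, and
$\Gamma(\alpha)(D)=\alpha$ for all $\alpha\in H$.
\end{prop}

\begin{proof}
Consider the arrangement of hyperplanes spanned by ray generators. It suffices to
compare generic vectors $v$ and $v'$ on the two sides of one hyperplane $W$, both
close to a point $u\in W$ which lies on no other hyperplane.
The partition of a basis $B$ changes only if $B=E\cup\{i\}$, where $E$ indexes a
basis of $W$ and $\rho_i\notin W$. In that case only $i$ changes sides.
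The induced partition $E=E^+\sqcup E^-$ is given by the coordinates of $u$, and so
does not depend on $i$.

Fix $E$, and let $\varphi\in M$ be the determinant with the vectors indexed by $E$,
with its sign chosen so that $\varphi(v)>0$. Then
$\vol(E\cup\{i\})=|\varphi(\rho_i)|$, and $i$ lies in $B^+$ for $v$ exactly when
$\varphi(\rho_i)>0$. So the bases containing $E$ contribute
$$x^{E^+}\sum_{i=1}^m\varphi(\rho_i)
\Bigl(x_i\int_X\alpha\cup D_{E^-}-\int_X\alpha\cup D_{E^-}\cup D_i\Bigr)$$
to the difference of the two polynomials. This vanishes because $\int_X$ is $S$-linear.

We check the second assertion by restricting to each fixed point $X(\mu)$, where
$\mu$ is a maximal cone. Choose $v$ with $-v$ in the interior of $\mu$.
A basis contributes to the restriction only if $B^+\subset\mu$ and $B^-\in\Delta$.
Writing $v=\sum_{i\in B}v_i\rho_i$, we have
$$-v+\sum_{i\in B^+}v_i\rho_i=\sum_{i\in B^-}|v_i|\rho_i.$$
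This point lies in the interior of $\mu$ and in the cone $B^-$. Hence
$B=B^-=\mu$. The contribution of this basis is $\int_X\alpha\cup D_\mu$,
which is the restriction of $\alpha$ to $X(\mu)$.
\end{proof}

We say that a generic vector $v$ is \emph{near} $u\in N\otimes\R$ if, in every
basis, each nonzero coordinate of $u$ has the same sign as the corresponding
coordinate of $v$. Every sufficiently small generic perturbation of $u$ is near $u$.

\subsection{Degree along a curve class}
For $\beta\in H_2(X,\Z)$, let $\delta(\beta)$ be the largest degree in $z$ of the
polynomials $\Gamma(\alpha)(x+\beta z)$, $\alpha\in H$.

\begin{lemma}\label{degree}
The function $\delta$ has the following properties.
\begin{itemize}
\item[(i)] $\delta(\beta)\lequ\rk\beta$.
\item[(ii)] $\delta(\beta+\beta')\lequ\delta(\beta)+\delta(\beta')$.
\item[(iii)] If $\beta$ is a primitive class with $\sum a_j\lequ1$, then
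$\delta(\beta)\lequ\deg\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
The coefficients $c(\alpha,B)$ lie in $S$, so they are fixed by the substitution.
Therefore, for every generic $v$,
\begin{equation}\label{bound}
\delta(\beta)\lequ\max_B|B^+\cap\supp\beta|.
\end{equation}
Since $B^+$ is independent, this gives (i).

Let $d_\beta$ be the derivative on $A$ in the direction $\beta$. Then
$\delta(\beta)\lequ l$ if and only if $d_\beta^{\,l+1}$ kills $\Gamma(H)$.
Expanding $(d_\beta+d_{\beta'})^{\delta(\beta)+\delta(\beta')+1}$ gives (ii).

In (iii), if the right-hand side of \eqref{prel} is zero, then
$\rk\beta<|P|=\deg\beta$ and (i) applies. Otherwise the relation is
$\sum_{i\in P}\rho_i=\rho_j$, and we choose $v$ near $-\rho_j$.
If $j\in B$, then $j\in B^-$. If $P\subset B$, then $P\subset B^-$.
So $B^+\cap\supp\beta$ is always a proper subset of $P$, and \eqref{bound} gives
$\delta(\beta)\lequ|P|-1=\deg\beta$.
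\end{proof}

\subsection{Varieties whose toric subvarieties are Fano}

\begin{prop}\label{small}
Suppose $X$ and all of its toric subvarieties are Fano. Then
$\delta(\beta)<e(\beta)$ for every $\beta\neq0$ with $\nu(\beta)\in\Delta$.
\end{prop}

\begin{proof}
By (F1), $\beta$ is a sum of primitive classes. So (F3) and Lemma \ref{degree}
(ii), (iii) give $\delta(\beta)\lequ\deg\beta$. This is less than $e(\beta)$ unless
$\nu(\beta)$ is empty. If $\nu(\beta)$ is empty, then
$\delta(\beta)\lequ\rk\beta<|\supp\beta|\lequ\deg\beta$.
\end{proof}

Call an independent set $E$ \emph{tiled} if its ray generators are part of a
$\Z$-basis of $N$ and $\langle E\rangle$ is a union of cones of $\Delta$.

\begin{lemma}\label{tiled}
If $X$ and all of its toric subvarieties are Fano, then every independent set is tiled.
\end{lemma}

\begin{proof}
There are finitely many cones $\langle E\rangle$, so we may use induction on
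inclusion. If $E\in\Delta$ there is nothing to prove. Otherwise $E$ contains a
primitive set $P$. By (F3) and independence, $\sum_{i\in P}\rho_i=\rho_j$ for
some $j$. For $p\in P$ let $E_p=(E\smallsetminus\{p\})\cup\{j\}$.
Each $E_p$ is independent and generates the same lattice as $E$.
The cones $\langle E_p\rangle$ are strictly smaller than $\langle E\rangle$,
and their union is $\langle E\rangle$. By induction each $E_p$ is tiled, and hence so is $E$.
\end{proof}

\begin{prop}\label{gammacovers}
Let $\sigma\in\Delta$ have dimension $k$, and suppose that every independent set
with at most $k$ elements is tiled. Then
$$\Gamma(D_\sigma)=\sum_{E\text{ covers }\sigma}x^E.$$
\end{prop}

\begin{proof}
Choose $u$ in the relative interior of $\sigma$, and $v$ near $u$.
Let $V$ be the span of $\sigma$. The cones containing $\sigma$ project to a
complete fan modulo $V$. Since $v$ is generic, there is exactly one maximal cone
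$\mu\supset\sigma$ whose image contains the image of $-v$, and it contains this
point in its interior.

Suppose $c(D_\sigma,B)\neq0$. Then $\sigma\cup B^-\in\Delta$, and $|B^+|\lequ k$
for reasons of degree. Write $u=\sum_{i\in B}u_i\rho_i$. Since $v$ is near $u$,
we have $u_i\gequ0$ on $B^+$ and $u_i\lequ0$ on $B^-$. The point
$$u+\sum_{i\in B^-}|u_i|\rho_i=\sum_{i\in B^+}u_i\rho_i$$
lies in $\langle B^+\rangle$, and also in the relative interior of a cone of
$\Delta$ which contains $\sigma$. As $B^+$ is tiled, it follows that
$\sigma\subset\langle B^+\rangle$. Hence $B^+$ covers $\sigma$ and spans $V$.
Then $B^-$ is disjoint from $\sigma$, and $\sigma\cup B^-$ is a maximal cone whose
image modulo $V$ contains the image of $-v$. So $B^-=\mu\smallsetminus\sigma$.

Conversely, let $E$ cover $\sigma$, and put $B=E\cup(\mu\smallsetminus\sigma)$.
This is a basis. The point $u$ is in the relative interior of $\langle E\rangle$,
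so $E\subset B^+$, and $B^-=\mu\smallsetminus\sigma$ by the choice of $\mu$.
Both $E$ and $\sigma$ generate the lattice $N\cap V$, so $\vol(B)=1$.
Thus $c(D_\sigma,B)=\int_XD_\mu=1$.
\end{proof}

\section{Quantum Giambelli}\label{giambelli}

\subsection{The sum over trees}
We write $L=L(0)$ and $\nabla_i=\nabla_i^0$. The sums in Definition \ref{deftree}
are the coefficients of the small $J$-function of $X$.

\begin{prop}\label{jfunction}
We have $L1=\sum_{\beta\in C}q^\beta J_\beta$. If $X$ is Fano, then
$J_\beta=I_\beta$ for all $\beta\in C$.
\end{prop}

\begin{proof}
A tree of a given class has a bounded number of nonzero labels. All leaves have
nonzero labels, and there are fewer zero labels than leaves. So there are finitely
many trees in each class. Write $q^\tr$ for $q^\beta$ when $\tr$ has class $\beta$, and put
$$u=-\sum_\tr q^\tr\,[z\,w(\tr)]_{\gequ0},\qquad
Y=\sum_{\gamma\in C}\sum_{p\gequ0}q^\gamma I_\gamma\,
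\frac{\bigl(\Gamma(u)(D+\gamma z)\bigr)^p}{p!\,z^p}.$$
The term $(\gamma,p)=(0,0)$ of $Y$ is $1$. The term $(0,1)$ is $u/z$, by
Proposition \ref{indep}. Any other term is the sum of $q^\tr w(\tr)$ over the
trees whose root has label $\gamma$ and $p$ children. Therefore
$$Y=1+\sum_\tr q^\tr\bigl(w(\tr)-z^{-1}[z\,w(\tr)]_{\gequ0}\bigr)
=\sum_{\beta\in C}q^\beta J_\beta=1+O(z^{-2}).$$
By Lemma \ref{flow} with $t=\Gamma(u)$, we have $Y=L(\tau)\Upsilon$.
By \eqref{L1}, $\Upsilon=L(\tau)^{-1}Y=1+O(z^{-1})$. Since $\Upsilon$ has no
negative powers of $z$, it equals $1$. Comparing coefficients of $z^{-1}$ then gives $\tau=0$.

If $X$ is Fano, then $I_\gamma=O(z^{-2})$ for $\gamma\neq0$, by \eqref{leading}.
So $[zI_\gamma]_{\gequ0}=0$ at every leaf, and each tree with more than one vertex
has weight zero.
\end{proof}

\subsection{The general formula}
For $F=\sum q^\gamma F_\gamma\in A[z][[C]]$ define
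$$\Phi(F)=\sum_{\gamma,\beta\in C}q^{\gamma+\beta}\,F_\gamma(D+\beta z)\,J_\beta.$$

\begin{lemma}\label{criterion}
Suppose $[\Phi(F)]_{\gequ0}=\alpha$, where $\alpha\in H$. Then $\Phi(F)=L\alpha$,
and $F|_{z=0}(D{*})=\alpha$ in $QH^*_T(X)$.
\end{lemma}

\begin{proof}
By Proposition \ref{jfunction} and \eqref{L3}, for any $F$ we have
\begin{equation}\label{phi}
\Phi(F)=\sum_\gamma q^\gamma F_\gamma(\widehat D)\,L1=L\,\Pi,\qquad
\Pi=\sum_\gamma q^\gamma F_\gamma(\nabla)1.
\end{equation}
The series $\Pi$ has no negative powers of $z$, and $\Pi|_{z=0}=F|_{z=0}(D{*})$.
Under the hypothesis, $\Pi=L^{-1}\Phi(F)=\alpha+O(z^{-1})$. Hence $\Pi=\alpha$.
\end{proof}

For $0\neq\beta\in C$, define an $S$-linear operator on $H[z]$ by
$$K_\beta(u)=\bigl[\Gamma(u)(D+\beta z)\,J_\beta\bigr]_{\gequ0}.$$
We extend it to $H[z][[C]]$ coefficientwise, and for $u$ in this space we put
$$G(u)=\sum_{r\gequ0}(-1)^r\sum_{\beta_1,\ldots,\beta_r\neq0}
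q^{\beta_1+\cdots+\beta_r}\,\Gamma(K_{\beta_r}\cdots K_{\beta_1}u).$$
This is $\Gamma\bigl((1+K)^{-1}u\bigr)$, where $K=\sum_{\beta\neq0}q^\beta K_\beta$.
Proposition \ref{indep} gives $[\Phi(\Gamma(u))]_{\gequ0}=(1+K)u$, and therefore
\begin{equation}\label{inverse}
[\Phi(G(u))]_{\gequ0}=u.
\end{equation}
Combining this with Lemma \ref{criterion}, we obtain the equivariant formula.

\begin{thm}\label{equivariant}
Let $X$ be a nonsingular projective toric variety. For every $\alpha\in H$ we have
$\alpha=G(\alpha)|_{z=0}(D{*})$ in $QH^*_T(X)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
We pass to ordinary cohomology and expand $G(\alpha)$. Now $c(\alpha,B_0)$
vanishes unless $|B_0^+|=k$. The polynomial $\Gamma(K_\beta u)$ is obtained from
$f=\Gamma(u)$ by the operation
$f\mapsto\Gamma\bigl([f(D+\beta z)J_\beta]_{\gequ0}\bigr)$.
By homogeneity, this operation sends $z^lx^{B^+}$ to
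$$\sum_{B'}c_\beta(B,B')\,z^{l'}x^{B'^+},\qquad
l'=l+|B^+|-\deg\beta-|B'^+|,$$
where the sum is over the bases $B'$ with $l'\gequ0$.
After $j$ steps the exponent of $z$ is $k-|B_j^+|-\deg(\beta_1+\cdots+\beta_j)$.
It must be nonnegative at each step, and setting $z=0$ requires it to vanish at
the last step. This proves \eqref{general}. An effective class has only finitely
many decompositions into nonzero effective classes, which completes (i).

Let $X$ be Fano. Then $J_\beta=I_\beta$ by Proposition \ref{jfunction}.
The sum is finite because finitely many effective classes have degree at most $k$.
By \eqref{leading},
\begin{equation}\label{vanish}
K_\beta(\alpha)=0\ \text{ for all }\alpha\in H,\quad\text{if }
\nu(\beta)\notin\Delta\text{ or }\delta(\beta)<e(\beta).
\end{equation}
Together with Lemma \ref{degree} (i), this gives the restriction on $\beta_1$.
\end{proof}

The same operator gives the relations among the divisor classes.

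\begin{cor}\label{presentation}
The map $F\mapsto F(D{*})$ identifies $QH^*_T(X)$ with the quotient of $A[[C]]$ by
the ideal generated by the elements
$$R_P=x^P-G\bigl([\Phi(x^P)]_{\gequ0}\bigr)\big|_{z=0},$$
where $P$ runs over the primitive sets.
\end{cor}

\begin{proof}
The map is surjective by Theorem \ref{equivariant}. It kills $R_P$ by
\eqref{inverse} and Lemma \ref{criterion} with $\alpha=0$. Since $D_P=0$, the
constant term of $R_P$ in $q$ is $x^P$. Order the powers of $q$ by their degree on
an ample divisor. The lowest coefficients of an element of the kernel vanish in
$H$, so they lie in the ideal generated by the $x^P$. They can be removed by
subtracting multiples of the $R_P$. Repeating this expresses the element as a
combination of the $R_P$ with coefficients in $A[[C]]$.
\end{proof}

\subsection{The sum over covers}
We prove the implication (i) $\Rightarrow$ (ii) of Theorem \ref{positive}.
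Suppose $X$ and all of its toric subvarieties are Fano.
By Proposition \ref{small} and \eqref{vanish}, every $K_\beta$ vanishes on $H$.
So $G(\alpha)=\Gamma(\alpha)$ for $\alpha\in H$, and Theorem \ref{equivariant} reads
$$\alpha=\Gamma(\alpha)(D{*}).$$
For $\alpha=D_\sigma$, Lemma \ref{tiled} and Proposition \ref{gammacovers} turn
this into \eqref{covers}. Clearly (ii) implies (iii) and (iv).

\begin{remark}
Lemma \ref{criterion} also gives the two-point descendants of these varieties
in closed form. For $0\neq\beta\in C$ and $\alpha'\in H$,
$$\Bigl\langle[X(\sigma)],\frac{\alpha'}{z-\psi}\Bigr\rangle_\beta=
\sum_{E\text{ covers }\sigma}\ \int_X\alpha'\cup I_\beta\cup
\prod_{i\in E}\bigl(D_i+\beta(i)z\bigr).$$
\end{remark}

\begin{remark}\label{compare}
Suppose $X$ is in Kresch's class. A term of his formula for $[X(\sigma)]$ is indexed
by a family of pairwise disjoint ``special exceptional sets,'' with distinct
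exceptional divisors and no cycles \cite[\S1.2]{kresch}. Each such set has one
member outside $\sigma$, and this member determines the set. Form $E$ from
$\sigma$ by replacing each exceptional divisor with the corresponding outside
member. The absence of cycles implies that $E$ covers $\sigma$, and Batyrev's
relations turn the term into $D^{*E}$.

Every cover arises in this way. Otherwise the remaining terms of \eqref{covers}
would add up to zero in $QH^*(X)$. To see that they cannot, choose a relation
$\sum b_i\rho_i=0$ with all $b_i>0$, and substitute $D_i=b_i$ and
$q^\beta=\prod b_i^{\beta(i)}$ in Batyrev's presentation.
\end{remark}

\subsection{Necessity of the Fano conditions}
To finish the proof of Theorem \ref{positive}, assume that (i) fails.
By (F3) and Lemma \ref{extremal}, there is an extremal primitive class $\beta$
whose relation \eqref{prel} has $a:=\sum a_j\gequ2$. Put
$$Z=\supp\beta=P\cup\nu,\qquad e=e(\beta)=|Z|-a,\qquad k=\max(e,2).$$
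Then $e\lequ k\lequ|P|$. By (F2), a subset of $Z$ is a cone exactly when it does
not contain $P$. In particular $Z$ has rank $|Z|-1$, so every relation supported
on $Z$ is a multiple of $\beta$. It follows that every proper subset of $Z$ is independent.

The class $\beta$ is extremal and has an entry equal to $1$. So it is not a sum of
two nonzero effective classes. This makes the coefficient of $q^\beta$ easy to compute.

\begin{lemma}\label{firstorder}
Let $\theta\in H$ be the coefficient of $z^{-k}$ in $I_\beta$. Then $\theta\neq0$,
and for every homogeneous $f\in A$ of degree $k$, the coefficient of $q^\beta$ in
$f(D{*})$ is $f(\beta)\,\theta$. If $X$ is Fano, then $k=e$ and
$\theta=\kappa_\beta D_\nu$.
\end{lemma}

\begin{proof}
Since $\nu$ is a cone, there is a homomorphism $H\to\Q[x_j:j\in\nu]$ which sends
$D_j$ to $x_j$ for $j\in\nu$ and the other divisors to zero. It takes $I_\beta$ to
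$$z^{-|P|}\prod_{j\in\nu}\ \prod_{l=0}^{a_j-1}(x_j-lz).$$
Every power $z^{-h}$ with $e\lequ h\lequ|P|$ occurs here, since the double product
has nonnegative coefficients after $z$ is replaced by $-z$. So $\theta\neq0$.

The only tree of class $\beta$ has one vertex. Hence
$J_\beta=[I_\beta]_{\lequ-2}=\theta z^{-k}+O(z^{-k-1})$.
Take the coefficient of $q^\beta$ in \eqref{phi}, with $F=f$. With subscripts
denoting coefficients, we get
$$f(D+\beta z)\,J_\beta=\Pi_\beta+L_\beta f(D).$$
The last term is $O(z^{-1})$, so
$\Pi_\beta=[f(D+\beta z)J_\beta]_{\gequ0}=f(\beta)\theta$.
Since $\Pi|_{z=0}=f(D{*})$, this is the required coefficient.
The last assertion follows from \eqref{leading}, as $e\gequ2$ when $X$ is Fano.
\end{proof}

We show first that (ii) fails. For a cone $\sigma\subset Z$ of dimension $k$, let
$f$ be the sum of $x^E$ over the covers of $\sigma$. Only the covers contained in
$Z$ contribute to $f(\beta)$.

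If $k\lequ|Z|-2$, take any such $\sigma$. Adding one element of $Z$ to $\sigma$
gives an independent set, so $\sigma$ is its only cover inside $Z$. Thus
$f(\beta)=\prod_{i\in\sigma}\beta(i)\neq0$.
If $k>|Z|-2$, then $k=2$ and $|Z|=3$. After renumbering, the relation is
$\rho_1+\rho_2=a\rho_3$. Take $\sigma=\{1,3\}$. Its covers inside $Z$ are
$\{1,3\}$ and $\{1,2\}$, so $f(\beta)=1-a\neq0$.

In both cases the right-hand side of \eqref{covers} has a nonzero $q^\beta$ term,
by Lemma \ref{firstorder}. So (ii) fails. If $X$ is Fano, this term is a nonzero
multiple of $[X(\nu)]$, which is nonzero in ordinary cohomology. So (iii) fails as well.

Finally, let $X$ be Fano; we show that (iv) fails. Now $|P|>a$ and $k=e=|Z|-a$.
Form $\sigma$ by removing $a$ elements from $Z$, as follows. If $a$ is even, remove
them all from $P$. If $a$ is odd, remove $a-1$ from $P$ and one from $\nu$.
Then $\sigma$ is a cone of dimension $k$, and
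$|\sigma\cap\nu|\equiv a-|\nu|\pmod2$. Since $\kappa_\beta$ has sign
$(-1)^{a-|\nu|}$, we have
\begin{equation}\label{sign}
\kappa_\beta\prod_{i\in\sigma}\beta(i)>0.
\end{equation}

Suppose that $D_\sigma=\sum_\gamma q^\gamma f_\gamma(D{*})$, where the
$f_\gamma\in A$ have nonnegative coefficients. We may take $f_\gamma$ homogeneous
of degree $k-\deg\gamma$. From $f_0(D)=D_\sigma$ we get $f_0=x^\sigma+g$, where $g$
is a nonnegative combination of monomials not supported on cones.
If such a monomial is nonzero at $\beta$, then it is supported on $Z$, and so is
divisible by $x^P$. As $k\lequ|P|$, the monomial equals $x^P$ and $e=|P|$.
In that case all $a_j$ equal $1$, so $\kappa_\beta>0$, and the monomial has value
$1$ at $\beta$. Hence $\kappa_\beta\,g(\beta)\gequ0$ in all cases, and
\eqref{sign} gives $\kappa_\beta f_0(\beta)>0$.

By Lemma \ref{firstorder}, the coefficient of $q^\beta$ in our expression for
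$D_\sigma$ gives the identity
$$0=\kappa_\beta f_0(\beta)\,D_\nu+f_\beta(D)\qquad\text{in }H.$$
In the monomial basis of $H$, the right-hand side has a positive coefficient at
$D_\nu$. This contradiction completes the proof of Theorem \ref{positive}.

\subsection{Two examples}
Both examples are in ordinary cohomology.

\begin{example}
Let $X=\bP(\cO\oplus\cO(3))$ over $\bP^3$. This is a Fano fourfold with primitive
relations $\rho_1+\cdots+\rho_4=3\rho_5$ and $\rho_5+\rho_6=0$; call their classes
$\beta$ and $\gamma$. Every independent set with at most three elements is a cone.
So $\Gamma(D_\sigma)=x^\sigma$ for $\dim\sigma\lequ3$, by Proposition \ref{gammacovers}.
Let $\alpha=D_1\cup D_2\cup D_3$. Using $D_5^2=-3D_1D_5$, one finds that the
nonzero terms with $r\gequ1$ in $G(\alpha)$ come from
\begin{align*}
K_\beta\alpha&=2zD_5+7D_1D_5,& K_{2\beta}\alpha&=-60D_5,\\
K_\beta K_\beta\alpha&=-54D_5,& K_\gamma K_\beta\alpha&=2.
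\end{align*}
Therefore
$$\alpha=D_1*D_2*D_3-7q^\beta D_1*D_5+6q^{2\beta}D_5+2q^{\beta+\gamma}.$$
\end{example}

\begin{example}
Let $X$ be the Hirzebruch surface with primitive relations $\rho_1+\rho_2=2\rho_3$
and $\rho_3+\rho_4=0$, of classes $\beta$ and $\gamma$. It is not Fano, and
$[zI_\beta]_{\gequ0}=-D_3$. Two trees of class $\beta+\gamma$ have nonzero weight.
The tree with one vertex has weight $I_{\beta+\gamma}=O(z^{-3})$.
The tree with root $\gamma$ and child $\beta$ has weight $1/(z(D_4+z))$.
Since $\Gamma([\mathrm{pt}])=x_1x_4$, we get $K_{\beta+\gamma}[\mathrm{pt}]=1$.
This accounts for the correction term in the identity
$[\mathrm{pt}]=D_1*D_4-q^{\beta+\gamma}$, which one can also obtain by deforming
$X$ to $\bP^1\times\bP^1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{battohoku} V. Batyrev, \emph{On the classification of smooth projective
toric varieties}, T\^ohoku Math. J. \textbf{43} (1991), 569--585.

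\bibitem{bat} V. Batyrev, \emph{Quantum cohomology rings of toric manifolds},
Ast\'erisque \textbf{218} (1993), 9--34.

\bibitem{bh} L. Borisov and Z. Han, \emph{On hypergeometric duality conjecture},
arXiv:2301.01374.

\bibitem{cas} C. Casagrande, \emph{Contractible classes in toric varieties},
Math. Z. \textbf{243} (2003), 99--126.

\bibitem{cfk} I. Ciocan-Fontanine and B. Kim, \emph{Big $I$-functions},
Adv. Stud. Pure Math. \textbf{69} (2016), 323--347.

\bibitem{cg} T. Coates and A. Givental, \emph{Quantum Riemann--Roch, Lefschetz and
Serre}, Ann. of Math. \textbf{165} (2007), 15--53.

\bibitem{fs} W. Fulton and B. Sturmfels, \emph{Intersection theory on toric
varieties}, Topology \textbf{36} (1997), 335--353.

\bibitem{gt} A. Gholampour and H.-H. Tseng, \emph{On computations of genus zero
two-point descendant Gromov-Witten invariants}, arXiv:1207.6071.

\bibitem{giv} A. Givental, \emph{A mirror theorem for toric complete
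intersections}, in Topological field theory, primitive forms and related topics,
Progr. Math. \textbf{160}, Birkh\"auser, 1998, 141--175.

\bibitem{givrec} A. Givental, \emph{Explicit reconstruction in quantum cohomology
and K-theory}, arXiv:1506.06431.

\bibitem{gw} E. Gonz\'alez and C. Woodward, \emph{Quantum cohomology and toric
minimal model programs}, arXiv:1207.3253.

\bibitem{gross} M. Gross, \emph{Mirror symmetry for $\bP^2$ and tropical geometry},
Adv. Math. \textbf{224} (2010), 169--245.

\bibitem{guest} M. Guest, \emph{Quantum cohomology via $D$-modules},
Topology \textbf{44} (2005), 263--281.

\bibitem{irgen} H. Iritani, \emph{Quantum $D$-modules and generalized mirror
transformations}, Topology \textbf{47} (2008), 225--276.

\bibitem{irshift} H. Iritani, \emph{Shift operators and toric mirror theorem},
Geom. Topol. \textbf{21} (2017), 315--343; arXiv:1411.6840.

\bibitem{irbig} H. Iritani, \emph{A mirror construction for the big equivariant
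quantum cohomology of toric manifolds}, arXiv:1503.02919.

\bibitem{jin} M. Jinzenji, \emph{Mirror map as generating function of intersection
numbers: toric manifolds with two K\"ahler forms}, Comm. Math. Phys.
\textbf{323} (2013), 747--811.

\bibitem{kresch} A. Kresch, \emph{Gromov-Witten invariants of a class of toric
varieties}, Michigan Math. J. \textbf{48} (2000), 369--391.
Numbering follows arXiv:math/0004109.

\bibitem{popa} A. Popa, \emph{Two-point Gromov-Witten formulas for symplectic toric
manifolds}, arXiv:1206.2703.

\bibitem{reid} M. Reid, \emph{Decomposition of toric morphisms}, in Arithmetic and
geometry II, Progr. Math. \textbf{36}, Birkh\"auser, 1983, 395--418.

\bibitem{smith} J. Smith, \emph{Quantum cohomology and closed-string mirror
symmetry for toric varieties}, arXiv:1802.00424.

\end{thebibliography}

\end{document}
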